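\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\medskip}

\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \textbf{Non-Formality of Chiral Deformation Complexes\\[2mm] in Every Rank}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
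\end{center}

\begin{abstract}
The differential graded Lie algebra of vertex algebra cochains on
differential polynomials in $N$ variables is shown to be non-formal for
every $N\ge1$. This was known for $N\ge6$ and expected by Khan in
general. Every Poisson vertex bracket is first quantised through third
order by an explicit counterterm, which generalises the critical level
of affine algebras. The fourth order obstruction is then evaluated on a
cycle built from translates of a single field. It follows that, for every
$N\ge1$, some Poisson vertex bracket with coefficients in a finite
dimensional local algebra has no quantisation through fourth order.
\end{abstract}

\section{Introduction}

Formality of the Hochschild complex of a polynomial algebra was
established by Kontsevich \cite{Kon}, with the consequence that all
Poisson brackets on affine space can be quantised. The corresponding
quantisation problem for chiral algebras was posed by Beilinson and
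Drinfeld \cite{BD}, and a chiral formality conjecture was formulated by
Tamarkin \cite{Tam}. Formal deformations of vertex algebras were
introduced in \cite{Li}. The differential graded Lie algebra which governs
them was constructed in \cite{BDHK}. For the commutative vertex algebra
$A_N$ of differential polynomials in $N$ variables it will be denoted
$\fg_N$. Its cohomology was identified in \cite{BDK} with the variational
polyvector fields.

\medskip

Khan \cite{Khan} recently proved that $\fg_N$ is not formal for $N\ge6$.
His counterexample is a bracket on three $sl(2)$ currents, a stress tensor
and at least two further fields. The Jacobi identity forces the critical
level at third order. It then fails at fourth order, because the Casimir
field is not primary at that level. In \cite[Remark 1.3]{Khan} he states
the expectation that $\fg_N$ is non-formal for every $N\ge1$.

\medskip

We prove this statement here. The main difficulty is that one field leaves
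no room for currents, and that scalar Poisson vertex brackets over $\CC$
are scarce (see the classification results of \cite{DKW}). We use instead
brackets with coefficients in a finite dimensional commutative algebra $R$,
all of which formality would quantise. Two limits of the result should be
kept in mind. We work in the translation invariant setting of
\cite{BDHK,Khan}, and we do not assert that the obstructed bracket can be
chosen with $R=\CC$.

\medskip

The first part of the paper concerns arbitrary brackets. We express the
one-loop correction to the Jacobi identity through the Kac--Peterson
cocycle \cite{KP}, and cancel it by a counterterm quadratic in the
bracket. Hence no obstruction occurs before fourth order
(Theorem~\ref{thmthird}). This is an algebraic counterpart of the vanishing
of one-loop anomalies in topological-holomorphic field theories
\cite{GRW}. We also obtain a necessary condition at fourth order.

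The second part shows that this condition is violated with one field $u$.
The anomaly is the one found by Khan, with the translates $u(z+1)$,
$u(z+2)$, $u(z+3)$ in the role of the currents. These translates are not
independent, and they produce many unwanted contractions. We remove them
by a polynomial in other translates of $u$, which vanishes whenever two
vertices are contracted at a non-zero relative shift. This device is
similar in spirit to the markers of symbolic dynamics \cite{BLR}. An
obstructed bracket (Theorem~\ref{thmmain}) and non-formality
(Corollary~\ref{coromain}) follow for all $N\ge1$.

\section{The chiral deformation complex}

\subsection{Definition of the variational polyvectors}

Fix $N\ge1$ and let $A=A_N=\CC[\partial^nu^a]$, with $1\le a\le N$ and
$n\ge0$. Adjoining odd variables $\partial^n\theta_a$ gives a differential
superalgebra $\Lambda$, whose part of degree $k$ in $\theta$ is denoted
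$\Lambda^k$. The variational $k$-vectors are the classes $\int P$ in
$\fX^k=\Lambda^k/\partial\Lambda^k$ (see for instance \cite{Get}).

Let $\cL=\CC[z,z^{-1}]^N$, with the pairing $\langle f,g\rangle=\Res f\cdot g$.
For $f_1,\dots,f_k\in\cL$, a $k$-vector $X=\int P$ defines a function
$X(f_1,\dots,f_k)$ of $u\in\cL$. One substitutes $\theta=\sum\epsilon_if_i$
in $P$, with odd constants $\epsilon_i$, and takes the residue of the
coefficient of $\epsilon_1\cdots\epsilon_k$. For $k\ge1$ this identifies
$\fX^k$ with the skew multilinear expressions which are residues of
differential polynomials in $u,f_1,\dots,f_k$ with constant coefficients.
A bivector is thus the same as a skew-adjoint differential operator $H_X$,
or a skew $\lambda$-bracket on the generators:
\begin{equation}
X(f,g)=\langle H_Xf,g\rangle\,,\qquad
H_X\theta=-\frac{\delta X}{\delta\theta}\,,\qquad
\{u^a{}_\lambda u^b\}=H_X^{ba}(\lambda)\,.
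\end{equation}
Write $D_h$ for the derivative with respect to $u$ in the direction
$h\in\cL$. The Schouten bracket of two bivectors is
\begin{equation}
[X,Y](f_1,f_2,f_3)=\sum_{\rm cyc}\Big(D_{H_Xf_1}Y(f_2,f_3)+D_{H_Yf_1}X(f_2,f_3)\Big)\,,
\end{equation}
or equivalently
\begin{equation}
[X,Y]=-\int\Big(\frac{\delta X}{\delta\theta}\cdot\frac{\delta Y}{\delta u}
+\frac{\delta Y}{\delta\theta}\cdot\frac{\delta X}{\delta u}\Big)\,.
\label{eqschouten}
\end{equation}

We give $\partial^nu^a$ weight $n+1$ and $\partial^n\theta_a$ weight $n$.
If $P$ has weight $k+1$, we give $\int P$ weight $k$. Weights are additive
under the bracket. The weight spaces of $\fX^2$ are finite dimensional, and
they vanish in weights below $-1$.

\subsection{Definition of the quantisations}

Throughout, $R$ is a finite dimensional commutative unital $\CC$-algebra.
A \emph{Poisson vertex bracket over $R$} is an element
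$\pi\in\fX^2\otimes R$ with $[\pi,\pi]=0$. A \emph{quantisation of $\pi$
through order $n$} is an $R[\hbar]$-bilinear vertex algebra structure $V$ on
\begin{equation}
A_\hbar=A\otimes R[\hbar]/(\hbar^{n+1})
\end{equation}
with translation operator $\partial$, which reduces to the commutative
structure modulo $\hbar$ and has $\lambda$-bracket $\hbar\pi$ modulo
$\hbar^2$. No vacuum is required.

We use two facts about the differential graded Lie algebra $(\fg_N,d)$.
Both are recalled in \cite[\S2]{Khan}.
\begin{itemize}
\item[(C1)] \cite[Thm.~6.12]{BDHK} Deformations of the commutative
structure as a non-unital vertex algebra correspond to solutions
$m=\sum_{i\ge1}\hbar^im_i$, $m_i\in\fg_N^1\otimes R$, of $dm+\half[m,m]=0$.
\item[(C2)] \cite[Thm.~6.8]{BDK} The symbol map induces isomorphisms
$H^{k-1}(\fg_N)\cong\fX^k$, compatible with the brackets. The symbol of $m$
is its $\lambda$-bracket, and that of $\half[m,m]$ is the Jacobiator of this
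$\lambda$-bracket.
\end{itemize}
The algebra $\fg_N$ is \emph{formal} if it is $L_\infty$ quasi-isomorphic
to the graded Lie algebra $H(\fg_N)=\fX[1]$.

\medskip

\noindent\textbf{Remark:} A vacuum exists automatically, by the argument of
\cite[\S3.2]{Khan}. The kernel of $\partial$ consists of the multiples of
$1$, and these have zero $\lambda$-bracket with everything. The normally
ordered square of $1$ is therefore an invertible multiple of $1$, so some
invertible multiple $e$ of $1$ is idempotent. By quasi-associativity, left
multiplication by $e$ is an idempotent operator. It is the identity modulo
$\hbar$, hence it is the identity, and $e$ is a vacuum.

\subsection{The trace cocycle}

Let $\chi$ be the projection of $\cL$ onto $\CC[z]^N$ along the negative
powers of $z$. If $P$ is a matrix differential operator with Laurent
polynomial coefficients, then $[\chi,P]$ has finite rank and zero trace.
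The cocycle of \cite{KP} is
\begin{equation}
c(P,Q)=\Tr\big([\chi,P]\,Q\big)\,.
\end{equation}
Expanding $\Tr[\chi,PQ]=0$ and $\Tr[\chi,PQS]=0$ shows that $c$ is skew and
that the cyclic sum of $c(P,[Q,S])$ vanishes. For a function $p$, the
operator $[\chi,p]$ has kernel $(p(w)-p(z))/(w-z)$. Since $\chi$ commutes
with $\partial$, Taylor expansion on the diagonal gives the standard formula
\begin{equation}
c(p\,\partial^m,q\,\partial^n)=\frac{m!\,n!}{(m+n+1)!}\,\Res\tr\big(p^{(n+1)}q^{(m)}\big)\,.
\label{eqKP}
\end{equation}

For a bivector $X$ and $f\in\cL$, let $X_f$ be the differential operator
$h\mapsto D_h(H_Xf)$. For a local functional $F$, let
$\nabla F=\delta F/\delta u$, and let $F''$ be the operator
$h\mapsto D_h\nabla F$. Given bivectors $X,Y,W$, we set
\begin{align}
T(X,Y)(f,g)&=-\tfrac14\big(c(X_f,Y_g)+c(Y_f,X_g)\big)\,,\label{eqT}\\
K(X,Y,W)(f_1,f_2,f_3)&=-\tfrac12\sum_{\rm cyc}
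c\big(X_{f_1},\,H_Y\,W(f_2,f_3)''\big)\,,\label{eqK}\\
\Omega(X_1,X_2,X_3,X_4)&=\half\big[T(X_1,X_2),T(X_3,X_4)\big]
+K\big(X_1,T(X_2,X_3),X_4\big)\,.\label{eqOmega}
\end{align}
By (\ref{eqKP}), $T$ is a bivector, while $K$ and $\Omega$ are trivectors.
The cocycle adds one derivative, $T$ removes two factors $u$, and $K$
removes three. Hence weights are additive under all three operations.

\section{Quantum corrections to the Jacobi identity}

Let $V$ be a quantisation of $\pi$, with vacuum $e$. Let $x_j$ be the
coordinates on $\cL$, that is the coefficients of the powers $z^k$ in the
components of $u$. We write $j>0$ if $k\ge0$ and $j<0$ otherwise, and we
put $\partial_j=\partial/\partial x_j$. The corresponding coefficient of
the field $Y(u,z)$ is denoted $\widehat x_j$. It kills $e$ when $j<0$.
Evaluation at $z=0$ identifies $A$ with the polynomials in the $x_j$, $j>0$.

The symmetrised normal ordering is the linear map $\nu:A_\hbar\to V$ such that
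\begin{equation}
\nu(a^p)=\widehat a^{\,p}e
\end{equation}
for every linear combination $a$ of the $x_j$, $j>0$. It commutes with
$\partial$, and it is bijective because it is the identity modulo $\hbar$.
We define a bivector $B$ by
\begin{equation}
[u^a{}_\lambda u^b]=\nu\big(H_B^{ba}(\lambda)\big)\,,\qquad
B=\hbar\pi+\hbar^2B_2+\hbar^3B_3+\cdots\,.
\end{equation}
Consider the local functionals $F=\Res Pg$, with $P\in A_\hbar$ and
$g\in\CC[z,z^{-1}]$. They span a Lie algebra with bracket
\begin{equation}
[\Res Pf,\Res Qg]=\sum_{k\ge0}\frac1{k!}\Res\,\nu^{-1}\big((\nu P)_{(k)}\nu Q\big)f^{(k)}g\,,
\end{equation}
which acts on $V$ by $\widehat F=\Res Y(\nu P,z)g(z)$ \cite{Kac}. In
particular $[\langle f,u\rangle,\langle g,u\rangle]=B(f,g)$.

Finally, let $I\subset A\otimes R$ be the differential ideal generated by
the coefficients of $H_\pi$. Let $\cI\subset\fX^3\otimes R$ be the space of
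trivectors having a density with coefficients in $I$.

\begin{lemm}\label{lemwick}
For $F=\Res Pg$ and $f\in\cL$,
\begin{equation}
[\langle f,u\rangle,F]=D_{H_Bf}F-\half\,c(B_f,H_BF'')+\sum_k\Res\,g\,f^{(k)}\cdot r_k\,,
\label{eqwick}
\end{equation}
where the $r_k$ do not depend on $f,g$ and have components in
$\hbar^3I+\hbar^4A_\hbar$.
\end{lemm}

\noindent\textbf{Proof:}

\noindent$\bullet$ Step 1: Reduction to states. By (\ref{eqKP}) and
integration by parts, each of the first three expressions in
(\ref{eqwick}) has the form $\sum_k\Res g f^{(k)}\cdot q_k$ with
$q_k\in A_\hbar^N$. So (\ref{eqwick}) defines the $r_k$. To read them off we
may take $g=1/z$, $u$ polynomial, and $\langle f,u\rangle=x_i$ with $i<0$,
so that $f$ is polynomial.

Put $B_{ij}=[x_i,x_j]$. For these data $B_f$ preserves $\CC[z]^N$, and
$B_{kl}=0$ for $k,l<0$. The matrix entries of $B_f$ and $H_BF''$ are
$(B_f)_{jk}=\partial_kB_{ij}$ and
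$(H_BF'')_{kj}=\sum_lB_{lk}\partial_l\partial_jF$. Therefore
\begin{equation}
-\half\,c(B_f,H_BF'')=\half\sum_{j,l>0,\;k<0}\partial_kB_{ij}\;B_{kl}\;\partial_j\partial_lP\,.
\end{equation}
By linearity we may take $P=a^p$. Set $\Gamma=[x_i,a]$, and denote
restriction to polynomial $u$ by a subscript $0$. We must prove that
\begin{equation}
\widehat x_i\,\widehat a^{\,p}e\equiv
\nu\Big(p\,\Gamma_0\,a^{p-1}+\binom p2\sum_{k<0}(\partial_k\Gamma)_0\,[x_k,a]_0\,a^{p-2}\Big)
\label{eqstate}
\end{equation}
modulo $\nu(\hbar^3I+\hbar^4A_\hbar)$.

\medskip
\noindent$\bullet$ Step 2: Two congruences. Let $J$ be the ideal of $V$
generated by the coefficients of the $[u^a{}_\lambda u^b]$. These are
divisible by $\hbar$, and all products are classical modulo $\hbar$. Hence
$J\subset\nu(\hbar I+\hbar^2A_\hbar)$, and it suffices to prove
(\ref{eqstate}) modulo $\hbar^2J$.

The quotient $V/J$ is commutative, and $\nu$ induces a homomorphism of
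differential algebras onto it. So for every local functional $E$ and every
$Q\in A_\hbar$,
\begin{equation}
\widehat E\,\nu(Q)\equiv\nu(E_0\,Q)\pmod J\,.
\label{eqcong1}
\end{equation}
If $E$ or $Q$ is divisible by $\hbar$, this holds modulo $\hbar J$.

Now let $y_1,\dots,y_r$ be coordinates of positive index, and consider
\[
\widehat y_1\cdots\widehat y_r\,e-\half\sum_{s<t}\nu\Big([y_s,y_t]_0\prod_{q\ne s,t}y_q\Big)\,.
\]
By (\ref{eqcong1}), its class modulo $\hbar J$ is unchanged when two
adjacent $y$'s are exchanged. Averaging over all orderings identifies this
class with that of $\nu(y_1\cdots y_r)$. The subtracted sum changes sign
when the order is reversed, so
\begin{equation}
\widehat y_1\cdots\widehat y_r\,e+\widehat y_r\cdots\widehat y_1\,e
\equiv2\,\nu(y_1\cdots y_r)\pmod{\hbar J}\,.
\label{eqcong2}
\end{equation}

\medskip
\noindent$\bullet$ Step 3: Expansion. One has
$\widehat x_i\widehat a^{\,p}e=\sum_{r=0}^{p-1}\widehat a^{\,p-1-r}\,\widehat\Gamma\,\widehat a^{\,r}e$.
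For $b$ linear, the field of $\nu(b^q)$ is
$\sum_s\binom qs b_+(z)^sb_-(z)^{q-s}$, where $b_+$ and $b_-$ are the
creation and annihilation parts. Consequently
\begin{equation}
\widehat\Gamma=\Sym(\Gamma_0)+\sum_{k<0}\Sym\big((\partial_k\Gamma)_0\big)\,\widehat x_k+\cdots\,,
\end{equation}
where $\Sym$ is the symmetrised product of modes, and each omitted term
ends with at least two modes of negative index. The sum is finite on every
vector, and all its coefficients are divisible by $\hbar$.

The first term gives a combination of words which is invariant under
reversal. By (\ref{eqcong2}) it contributes $p\,\nu(\Gamma_0a^{p-1})$ modulo
$\hbar^2J$. For the second term, (\ref{eqcong1}) gives
$\widehat x_k\widehat a^{\,r}e\equiv r\,\nu([x_k,a]_0a^{r-1})$ modulo
$\hbar J$. Applying (\ref{eqcong1}) again and summing over $r$ yields the
second term of (\ref{eqstate}) modulo $\hbar^2J$. Finally, a mode of
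negative index maps $V$ into $J$, and hence maps $J\subset\hbar V$ into
$\hbar J$. The omitted terms thus contribute elements of $\hbar^2J$.
\finproof

Apply the lemma to $F=B(f_2,f_3)$, which is divisible by $\hbar$, and take
the cyclic sum. In the coordinates given by $\nu$, the Jacobiator of three
generators is then
\begin{equation}
\half[B,B]+K(B,B,B)\qquad\mbox{modulo $\hbar^4\cI$ and $\hbar^5$}\,.
\label{eqjac}
\end{equation}

\subsection{Third order: the critical counterterm}

\begin{thm}\label{thmthird}
Every Poisson vertex bracket $\pi$ over $R$ satisfies
\begin{equation}
[\pi,T(\pi,\pi)]+K(\pi,\pi,\pi)=0\,.
\label{eqoneloop}
\end{equation}
It admits a quantisation through order three with $B_2=T(\pi,\pi)$.
\end{thm}

\noindent\textbf{Proof:} Put $H=H_\pi$ and $F=\pi(f,g)$. The Jacobi identity
for $\pi$ reads $\pi_gHf-\pi_fHg=H\nabla F$. Its linearisation in $u$ is
\begin{equation}
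D_{Hf}\pi_g-D_{Hg}\pi_f-[\pi_f,\pi_g]=\pi_{\nabla F}+HF''\,,
\end{equation}
where $\pi_{\nabla F}$ is the value of $\pi_\varphi$ at $\varphi=\nabla F$.
Apply $c(\pi_h,\cdot)$ and sum cyclically over $(h,f,g)$. The commutator
drops out by the cocycle identity. With $C(f,g)=c(\pi_f,\pi_g)$, there remains
\[
-\sum_{\rm cyc}D_{Hh}\,C(f,g)=\sum_{\rm cyc}C(h,\nabla F)-2K(\pi,\pi,\pi)(h,f,g)\,.
\]
Since $C(h,\nabla F)=D_{H_Ch}\,\pi(f,g)$, this says
$[\pi,C]=2K(\pi,\pi,\pi)$. As $T(\pi,\pi)=-\half C$, we obtain
(\ref{eqoneloop}).

By (C2) there is a cocycle $m_1$ with symbol $\pi$, and the equation
$dm_2=-\half[m_1,m_1]$ can be solved. This gives a quantisation through
order two. Adding a cocycle to $m_2$ adds its symbol to $B_2$, so we may
arrange that $B_2=T(\pi,\pi)$.

The symbol of the cocycle $[m_1,m_2]$ is the coefficient of $\hbar^3$ in the
Jacobiator. It depends only on the $\lambda$-bracket modulo $\hbar^3$. The
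lower coefficients vanish, so it is unaffected by the change of coordinates
$\nu$. By Lemma \ref{lemwick} it is the left hand side of
(\ref{eqoneloop}). Hence $dm_3=-[m_1,m_2]$ has a solution.
\finproof

For the currents of a Lie algebra, $T(\pi,\pi)$ is the affine cocycle
attached to $-\half$ times the Killing form, which is the critical level.
For the centreless Virasoro bracket one finds
$T(\pi,\pi)(f,g)=\frac{13}{12}\Res f'''g$, that is central charge $13$.

\subsection{Fourth order: a necessary condition}

\begin{lemm}\label{lemfourth}
If $\pi$ has a quantisation through order four, there is
$G\in\fX^2\otimes R$ such that $[\pi,G]=0$ and
\begin{equation}
\Omega(\pi,\pi,\pi,\pi)+\half[G,G]\in[\pi,\fX^2\otimes R]+\cI\,.
\label{eqfourth}
\end{equation}
\end{lemm}

\noindent\textbf{Proof:} Write $T=T(\pi,\pi)$ and $B_2=T+G$. The coefficient
of $\hbar^3$ in (\ref{eqjac}), together with (\ref{eqoneloop}), gives
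$[\pi,G]=0$. The coefficient of $\hbar^4$ gives
\[
[\pi,B_3]+\half[B_2,B_2]+K(B_2,\pi,\pi)+K(\pi,B_2,\pi)+K(\pi,\pi,B_2)\in\cI\,.
\]
Now $\pi+\delta G$ is a Poisson vertex bracket over $R[\delta]/(\delta^2)$.
The coefficient of $\delta$ in its identity (\ref{eqoneloop}) is
\[
[G,T]+K(G,\pi,\pi)+K(\pi,G,\pi)+K(\pi,\pi,G)=-2[\pi,T(\pi,G)]\,,
\]
which disposes of the terms linear in $G$. Finally $K(X,\pi,W)\in\cI$ for
all $X,W$, by (\ref{eqKP}) and (\ref{eqK}).
\finproof

\section{Translates of a single field}

In this section only $u=u^1$ and $\theta=\theta_1$ are used. We complete
$\Lambda$ and $\fX^k$ with respect to the weight, and denote the completions
by $\widehat\Lambda$ and $\widehat\fX^k$. The bracket and the operations
$T,K,\Omega$ extend by continuity. The shift $\sigma=e^\partial$ is an
automorphism of $\widehat\Lambda$, and $\int\sigma P=\int P$.

\subsection{Contraction rules}

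Let $\DD$ be the free supercommutative algebra on even letters
$\partial^nu_s$ and odd letters $\partial^n\theta_s$. We call $s\in\ZZ$ the
\emph{site} and $n\ge0$ the \emph{order} of the letter. The substitution
$u_s=\sigma^su$, $\theta_s=\sigma^s\theta$ maps $\DD$ to $\widehat\Lambda$.
Thus each $P\in\DD$ quadratic in $\theta$ defines $X=\int P\in\widehat\fX^2$,
and
\begin{equation}
\frac{\delta X}{\delta\theta}=\sum_{s,n}\sigma^{-s}(-\partial)^n
\frac{\partial P}{\partial(\partial^n\theta_s)}\,,\qquad
\frac{\delta X}{\delta u}=\sum_{s,n}\sigma^{-s}(-\partial)^n
\frac{\partial P}{\partial(\partial^nu_s)}\,.
\label{eqvar}
\end{equation}
We shall see that our operations, applied to bivectors $\int P_\alpha$, are
linear combinations of terms
\begin{equation}
\int\prod_\alpha\sigma^{z_\alpha}\partial^{k_\alpha}P_\alpha^\bullet\,,\qquad z_\alpha\in\ZZ\,,
\label{eqterm}
\end{equation}
where $P_\alpha^\bullet$ is a partial derivative of $P_\alpha$. The letters
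removed by these partial derivatives come in pairs, called
\emph{contractions}, each made of one $\theta$ and one $u$. A contraction
between site $s$ of $P_\alpha$ and site $t$ of $P_\beta$ is \emph{tight} if
$z_\alpha+s=z_\beta+t$. A term is \emph{aligned} if all $z_\alpha$ are equal,
in which case we take them to be zero.

One may also regard the pairs $(u_s,\theta_s)$ as independent fields. The
operations computed in that way take values in $\DD/\partial\DD$, and are
marked by a superscript $0$. By (\ref{eqschouten}) and (\ref{eqvar}), each
term of the Schouten bracket has one contraction, which is tight, and the
aligned terms add up to $[\,\cdot\,,\cdot\,]^0$.

\begin{lemm}\label{lemrules}
$\Omega(\int P_1,\dots,\int P_4)$ is a finite linear combination of terms
(\ref{eqterm}) with five contractions, with coefficients independent of the
$P_\alpha$. Moreover:
\begin{itemize}
\item[(a)] in each term, the tight contractions connect the four factors;
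\item[(b)] if $\omega$ is the total order of the removed letters, then
$\sum k_\alpha\le\omega+2$, with equality exactly when all contractions
are tight;
\item[(c)] the aligned terms with all contractions tight add up to $\Omega^0$.
\end{itemize}
\end{lemm}

\noindent\textbf{Proof:} By (\ref{eqvar}), each of the operators $X_f$,
$H_X$ and $X(f,g)''$ is a finite sum of operators
\begin{equation}
\pm\,\sigma^{-s}\partial^m\circ P^{\bullet}\circ\partial^n\sigma^t\,,
\label{eqop}
\end{equation}
where $P^\bullet$ is the derivative of $P$ with respect to two letters of
sites $s,t$ and orders $m,n$. Composing two such operators makes one
contraction, which is tight, and preserves the total number of derivatives.

The cocycle makes two contractions. Summing (\ref{eqKP}) over $m$ and $n$
gives
\[
c(p\,\sigma^s,q\,\sigma^t)=\int_0^1dr\int(\sigma^{rt}\partial p)(\sigma^{(1-r)s}q)\,.
\]
Differentiating in $s$ and $t$, one obtains
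\begin{equation}
c(p\,\sigma^s\partial^m,q\,\sigma^t\partial^n)=
\begin{cases}
\displaystyle\frac{\partial^{m+n}}{\partial s^m\,\partial t^n}\;
\frac{\int(q\,\sigma^tp-p\,\sigma^sq)}{s+t}&\mbox{for $s+t\ne0$}\,,\\[4mm]
\displaystyle\frac{m!\,n!}{(m+n+1)!}\int\partial^{n+1}p\;\sigma^s\partial^mq&\mbox{for $s+t=0$}\,.
\end{cases}
\end{equation}
In every term, $p$ and $q$ have the same relative shift as in one of the two
compositions of the operators. So for $s+t\ne0$ exactly one of the two
contractions is tight, and at most $m+n$ derivatives appear. For $s+t=0$
both are tight, and exactly $m+n+1$ derivatives appear.

Each summand of (\ref{eqOmega}) contains two cocycles, and either one
bracket or one composition. This proves (a) and (b). For differential
operators $L,L'$, the second case gives
$c(\sigma^{-s}L\sigma^t,\sigma^{-t}L'\sigma^s)=c(L,L')$. This is the
contribution of the entries $(s,t)$ and $(t,s)$ to the matrix formula
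(\ref{eqKP}), whence (c).
\finproof

\subsection{A cycle of bivectors}

We call the sites $1,2,3$ \emph{active}. Put $v=u_4$ and
$S=\{s\in\ZZ:4\le|s|\le11\}$. Consider the densities
\begin{align}
\rho&=u_1\theta_2\theta_3+u_2\theta_3\theta_1+u_3\theta_1\theta_2\,,\nonumber\\
\tau_i&=\sum_{a=1}^3\partial(v^i\theta_{-1}u_a)\,\theta_a\,,\qquad
\gamma_j=v^j\theta_{-2}\theta_{-3}\sum_{a=1}^3u_a^2\,.
\end{align}
They describe a current bracket, the action of a vector field on the
currents, and the Casimir. These are the ingredients of the anomaly in
\cite{Khan}. Using a superscript $[\alpha]$ for the $\alpha$-th tensor
factor, we define in $\DD^{\otimes4}$
\begin{align}
Z_0&=\sum_{i+j=3}(-1)^j\binom3i\,\rho\otimes\rho\otimes\tau_i\otimes\gamma_j\,,\\
\Theta&=\prod_{\alpha=1}^4\big(u^{[\alpha]}_{11}u^{[\alpha]}_{-11}\big)^2\;
\prod_{\alpha<\beta}\;\prod_{\substack{s,t\in S\\ s\ne t}}
\big(u_s^{[\alpha]}-u_t^{[\beta]}\big)^{10}\,.
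\end{align}
The tensor $\Theta$ is symmetric. It is therefore a finite linear
combination of powers $m^{\otimes4}$, where $m\in\CC[u_s:s\in S]$ is
divisible by $u_{11}^2u_{-11}^2$. Let $\cW\subset\widehat\fX^2$ be the finite
dimensional space spanned by the corresponding $\int m\rho$, $\int m\tau_i$
and $\int m\gamma_j$. Let $Z\in\cW^{\otimes4}$ be the sum of the $24$
permutations of $\int^{\otimes4}(\Theta Z_0)$.

\paragraph{Vanishing property of $\Theta$:} Every integer $z$ with
$0<|z|\le14$ is a difference of two elements of $S$. Suppose that the factors
$\alpha$ and $\beta$ are multiplied together after shifts with
$0<|z_\alpha-z_\beta|\le14$. Then one of the linear factors of $\Theta$
becomes zero. Hence $\Theta$ becomes zero, and so does the result of applying
to it at most nine derivations.

In $\Theta Z_0$ the letters $\theta$ have sites in $[-3,3]$, and the letters
$u$ have sites in $[-11,11]$. A tight contraction therefore always has
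$|z_\alpha-z_\beta|\le14$.

\begin{lemm}\label{lemcycle}
The tensor $Z$ is a cycle: applying the Schouten bracket to its first two
factors gives zero.
\end{lemm}

\noindent\textbf{Proof:} It suffices to show that bracketing any two factors
of $\int^{\otimes4}(\Theta Z_0)$ gives zero. At most two derivations fall on
$\Theta$, so only aligned terms survive, and we may use
$[\,\cdot\,,\cdot\,]^0$. Only the active sites carry both kinds of letters,
so only they contribute. We replace $\Theta$ by $m^{\otimes4}$.

Let $(a,b,c)$ run over the cyclic permutations of $(1,2,3)$. For independent
fields, the variational derivatives of $\int m\rho$ with respect to
$\theta_a$ and $u_a$ are $m(u_c\theta_b-u_b\theta_c)$ and
$m\theta_b\theta_c$. The identities
\[
\sum_a(u_c\theta_b-u_b\theta_c)\,\theta_b\theta_c=0\,,\qquad
\sum_a(u_c\theta_b-u_b\theta_c)\,u_a=0
\]
give $[\int m\rho,\int m\rho]^0=[\int m\rho,\int m\gamma_j]^0=0$.

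Put $\xi=v^i\theta_{-1}$. The corresponding derivatives of $\int m\tau_i$ are
$-m\,\partial(\xi u_a)$ and $-\xi\,\partial(m\theta_a)$. Hence
\[
[\tint m\rho,\tint m\tau_i]^0=\sum_a\int\Big(\partial(\xi u_a)\,m^2\theta_b\theta_c
+\xi u_a\,\partial(m^2\theta_b\theta_c)\Big)=0\,.
\]
Finally
\[
[\tint m\tau_i,\tint m\gamma_j]^0
=2\sum_a\int m^2\,\partial(v^i\theta_{-1}u_a)\,v^j\theta_{-2}\theta_{-3}u_a\,.
\]
For $i+j=3$ this is an affine function of $i$, so its sum with the
coefficients $(-1)^j\binom3i$ vanishes.
\finproof

\subsection{The anomaly on the cycle}

Let $\overline\Theta\in\DD$ be the product of the four factors of $\Theta$,
without shifts. It is non-zero, since the letters $u_s$ are independent in
$\DD$.

\begin{lemm}\label{lemanomaly}
One has $\Omega(Z)=\int Q$, with
\begin{equation}
Q=\kappa\,\overline\Theta\,(\partial v)^3\,\theta_{-1}\theta_{-2}\theta_{-3}+Q'\,,\qquad\kappa\ne0\,.
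\label{eqQ}
\end{equation}
Here every monomial of $Q'\in\DD$ contains a letter at an active site.
Every monomial of $Q$ has smallest site $-11$ and largest site $11$.
\end{lemm}

\noindent\textbf{Proof:}

\noindent$\bullet$ Step 1: Alignment. Each monomial of $\Theta Z_0$ has total
order one. By Lemma \ref{lemrules}(b), $\Theta$ receives at most three
derivatives $\partial$. It also receives at most five partial derivatives.
By Lemma \ref{lemrules}(a) and the vanishing property, only aligned terms
survive. Let $Q$ be the sum of their densities. Before the contractions
there are at least eight letters $u$ at each of the sites $\pm11$, and only
five letters $u$ are removed. This proves the last assertion.

\medskip
\noindent$\bullet$ Step 2: Terms without active letters. Each monomial of
$\Theta Z_0$ has $3+3+2+2=10$ letters at active sites, and ten letters are
removed. Let $Q'$ collect the terms in which some active letter remains. In
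the other terms exactly the active letters are removed, so no partial
derivative acts on $\Theta$ or on $v$.

Put $\Delta=v^{[3]}-v^{[4]}$. Then
\[
Z_0=\Delta^3Z_1+\Delta^2\,(\partial v)^{[3]}Z_2\,,
\]
where $Z_1$ has order one, $Z_2$ has order zero, and neither contains $v$.
An undifferentiated factor $\Delta$ vanishes in an aligned term. So the first
summand requires $\sum k_\alpha\ge3$, and the second requires
$\sum k_\alpha\ge2$. In both cases the bound of Lemma \ref{lemrules}(b) is
attained, and all the derivatives fall on factors $\Delta$. Thus all
contractions are tight and $\Theta$ is not differentiated. This gives the
form (\ref{eqQ}), where by Lemma \ref{lemrules}(c) the constant $\kappa$ is
determined by
\begin{equation}
\sum_{w\in{\mathfrak S}_4}\Omega^0(wZ_0)=\kappa\int(\partial v)^3\theta_{-1}\theta_{-2}\theta_{-3}\,.
\label{eqkappa}
\end{equation}

\medskip
\noindent$\bullet$ Step 3: The constant. In (\ref{eqkappa}) only active
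letters are contracted, so we may restrict all operators to the three active
fields. There $\rho_f$ is, up to sign, the cross product with $f$. Also
$(\tau_i)_f=\pm\,\partial\circ\xi$, $(\gamma_j)_f=0$ and $\gamma_j''=2\eta$.
Here $\xi=v^i\theta_{-1}$ and $\eta=v^j\theta_{-2}\theta_{-3}$ are evaluated
on the test functions.

It follows that $T^0(\gamma_j,\cdot)=0$ and $K^0(\gamma_j,\cdot,\cdot)=0$.
Moreover $T^0(\rho,\tau_i)=0$, because $\rho_f$ is traceless and $(\tau_i)_f$
is scalar. The only remaining term is
$K^0(\tau_i,T^0(\rho,\rho),\gamma_j)$, which occurs twice. Formula
(\ref{eqKP}) gives $T^0(\rho,\rho)(f,g)=\Res f'\cdot g$, whose operator is
$\partial$. For scalar operators it also gives
\[
c(\partial\circ\xi,\partial\circ\eta)
=\Big(-\frac16+\frac12+\frac12-1\Big)\Res\xi'''\eta=-\frac16\Res\xi'''\eta\,.
\]
Therefore $K^0(\tau_i,T^0(\rho,\rho),\gamma_j)=\pm\half\int(\partial^3\xi)\,\eta$,
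with a sign independent of $i$ and $j$. Since
\[
\sum_{i+j=3}(-1)^j\binom3i\,\partial^3(v^i\theta_{-1})\,v^j=6\,(\partial v)^3\theta_{-1}\,,
\]
we find $\kappa=\pm6$.
\finproof

\subsection{A linear form detecting the anomaly}

The counterterms of a quantisation need not come from $\DD$. We therefore
need a linear form defined on all trivectors.

\begin{lemm}\label{lemform}
There is a linear form $\psi$ on $\widehat\fX^3$, depending on finitely many
weight components, such that $\psi(\Omega(Z))\ne0$ and
\begin{equation}
\psi([X,Y])=0\,,\qquad\psi(\tint hP)=0
\label{eqpsi}
\end{equation}
for all $X\in\cW$, $Y\in\fX^2$, $P\in\Lambda^3$ and all coefficients $h$ of
$H_X$.
\end{lemm}

\noindent\textbf{Proof:}

\noindent$\bullet$ Step 1: Supports. The \emph{support} of a monomial of $\DD$
is the pair of multisets formed by the sites of its letters $u$ and of its
letters $\theta$. Choose a monomial of the first term of (\ref{eqQ}). Let
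$\Pi$ be its support, and let $p$ be its number of letters $u$. The part
$Q_\Pi$ of $Q$ with support $\Pi$ lies in that first term. It is non-zero and
linear in the undifferentiated letter $\theta_{-1}$, so it is not in
$\partial\DD$. By Lemma \ref{lemanomaly}, no other translate of $\Pi$ occurs
as a support in $Q$.

Take the monomials of the densities $m\rho$, $m\tau_i$, $m\gamma_j$ spanning
$\cW$. From each of them delete, in all possible ways, either one letter or
both letters $\theta$. This gives finitely many monomials $M_1,\dots,M_l$.
Each $M_k$ has letters at both sites $\pm11$ and at an active site. Since
$\Pi$ lies in $[-11,11]$ and avoids the active sites, it contains no
translate of the support of any $M_k$.

By (\ref{eqschouten}), (\ref{eqvar}), (\ref{eqop}) and integration by parts,
the trivectors in (\ref{eqpsi}) are sums of terms $\int M_kP_k$ with
$P_k\in\widehat\Lambda$. It is enough that $\psi$ kills all such terms.

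\medskip
\noindent$\bullet$ Step 2: Polynomials as linear forms. Let $U$ be the
quotient of $\CC^{p+3}$ by simultaneous translations. Let
$\varphi(y_1,\dots,y_p;w_1,w_2,w_3)$ be a polynomial on $U$, symmetric in the
$y$'s and skew in the $w$'s. Define
\[
\psi\Big(\int\prod_{i=1}^p\partial^{n_i}u\,\prod_{j=1}^3\partial^{m_j}\theta\Big)
=(\partial_y^{\,n}\partial_w^{\,m}\varphi)(0)\,.
\]
Let $\psi$ vanish on monomials which have a different degree in $u$, or which
involve $u^a$ or $\theta_a$ with $a>1$. This is well defined, because
translation invariance kills total derivatives. It vanishes in large weight,
because $\varphi$ is a polynomial. By Taylor's formula,
\begin{equation}
\psi\Big(\int\prod_{i=1}^p\partial^{n_i}u_{s_i}\prod_{j=1}^3\partial^{m_j}\theta_{t_j}\Big)
=(\partial_y^{\,n}\partial_w^{\,m}\varphi)(s;t)\,.
\label{eqtaylor}
\end{equation}

\medskip
\noindent$\bullet$ Step 3: Interpolation. Let $L\subset U$ be the set of
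points at which some of the $y$'s and some of the $w$'s form a translate of
the support of an $M_k$. It is a finite union of affine subspaces. Suppose
that $\varphi$ vanishes along $L$ to an order exceeding the total order of
each $M_k$. Differentiate $\varphi$ as prescribed by $M_k$, and put the
corresponding variables at the sites of $M_k$. The result vanishes
identically in the remaining variables. By (\ref{eqtaylor}),
$\psi(\int M_kP)=0$ for every $P$.

Add to $L$ the finitely many points defined by those supports in $Q$ which
have $p$ letters $u$ and differ from $\Pi$. The resulting closed set $L'$ is
invariant under ${\mathfrak S}_p\times{\mathfrak S}_3$. By Step 1 it is
disjoint from the finite orbit $O$ defined by $\Pi$.

Fix a point of $O$. Formula (\ref{eqtaylor}) identifies the span of the
monomials with support $\Pi$, taken modulo $\partial$, with the constant
coefficient differential operators on $U$, taken modulo the action of the
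stabiliser of that point. Since $Q_\Pi\notin\partial\DD$, some jet invariant
under the stabiliser pairs non-trivially with $Q_\Pi$. Transport this jet to
all of $O$, with the signs of ${\mathfrak S}_3$.

The ideals of $L'$ and $O$ are comaximal, and so are their powers. Hence
some polynomial has these jets on $O$ and vanishes along $L'$ to any
prescribed order. Averaging it, with signs, over
${\mathfrak S}_p\times{\mathfrak S}_3$ preserves both properties. For the
resulting $\varphi$, the relations (\ref{eqpsi}) hold and
$\psi(\int Q)=\psi(\int Q_\Pi)\ne0$.
\finproof

\section{Failure of formality for all $N$}

\begin{thm}\label{thmmain}
For every $N\ge1$ there exist a finite dimensional local $\CC$-algebra $R$
and a Poisson vertex bracket on $A_N$ over $R$ which has no quantisation
through order four.
\end{thm}

\noindent\textbf{Proof:}

\noindent$\bullet$ Step 1: The bracket. Let $E_k\subset\fX^2$ be the finite
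dimensional space of bivectors of weight at most $k$. Let
$\pi_k\in E_k\otimes E_k^*$ be the canonical element. Let $S_k$ be the
quotient of $\Sym(E_k^*)$ by the coefficients of $[\pi_k,\pi_k]$, and let
$\fm$ be its augmentation ideal. The algebra $S_k$ is graded by polynomial
degree. It is also graded by weight, in such a way that $\pi_k$ has total
weight zero.

Choose $k\ge3$ such that $\psi$ vanishes in weights above $k-3$, and set
\begin{equation}
n=4k+5\,,\qquad R=S_n/\fm^6\,,\qquad\overline R=S_k/\fm^5\,.
\end{equation}
The inclusion $E_k\subset E_n$ gives a surjection $R\to\overline R$, which
sends $\pi_n$ to $\pi=\pi_k$. Suppose that $\pi_n$ has a quantisation through
order four over $R$. Let $G$ be given by Lemma \ref{lemfourth}, and let
$\overline G$ be its image over $\overline R$.

\medskip
\noindent$\bullet$ Step 2: Elimination of $G$. The weights of $\overline R$
lie in $[-4k,4]$, so those of $\fX^2\otimes\overline R$ are at least $-4k-1$.
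Let $G'$ be the sum of the components of $\overline G$ of weight at most
$4k+1$. Then $G'\in E_n\otimes\overline R$ and $[\pi,G']=0$. Moreover
$[G',\overline G]$ and $[\overline G,\overline G]$ have the same component of
weight zero.

The element $\pi+\delta G'$ is a Poisson vertex bracket over
$\overline R[\delta]/(\delta^2)$. Its coordinates lie in the maximal ideal of
this algebra, whose sixth power vanishes. It is therefore the image of
$\pi_n$ under a homomorphism from $R$. This homomorphism sends $G$ to some
$\overline G+\delta G_1$, and $[\pi_n,G]=0$ yields
\begin{equation}
[G',\overline G]=-[\pi,G_1]\,.
\end{equation}

Now reduce (\ref{eqfourth}) to $\overline R$, and take its component of
weight zero and polynomial degree four. We obtain
\begin{equation}
\Omega(\pi,\pi,\pi,\pi)=[\pi,Y(\pi,\pi,\pi)]+\sum_r\int h_r(\pi)\,P_r(\pi,\pi,\pi)\,.
\label{eqexact}
\end{equation}
Here $h_r(X)$ runs over finitely many coefficients of $H_X$, and $Y$, $P_r$
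are trilinear maps from $E_k$ to $\fX^2$ and $\Lambda^3$. They may be chosen
homogeneous, so that each term is the value of a weight-preserving
four-linear map.

\medskip
\noindent$\bullet$ Step 3: Evaluation on the cycle. Extend $Y$ and the $P_r$
to $\widehat\fX^2$ by the projection onto $E_k$, and put
\begin{align*}
\Phi(X_1,\dots,X_4)={}&\Omega(X_1,\dots,X_4)-[X_1,Y(X_2,X_3,X_4)]\\
&-\sum_r\int h_r(X_1)\,P_r(X_2,X_3,X_4)\,.
\end{align*}
The dual of the degree four part of $\overline R$ consists of the symmetric
tensors in $E_k^{\otimes4}$ which are killed by bracketing the first two
factors. By (\ref{eqexact}), $\Phi$ vanishes on all of them.

By Lemma \ref{lemcycle}, each weight component of $Z$ is a symmetric cycle.
Bivectors have weight at least $-1$, so the components of weight at most
$k-3$ lie in $E_k^{\otimes4}$ and are killed by $\Phi$. The other components
are killed by $\psi\circ\Phi$, because $\Phi$ preserves weights. Hence
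$\psi(\Phi(Z))=0$.

On the other hand $Z\in\cW^{\otimes4}$, so Lemma \ref{lemform} gives
$\psi(\Phi(Z))=\psi(\Omega(Z))\ne0$. This is a contradiction.
\finproof

\begin{coro}\label{coromain}
For every $N\ge1$, the differential graded Lie algebra $\fg_N$ is not formal.
\end{coro}

\noindent\textbf{Proof:} We apply the usual argument
\cite{Kon}, \cite[Prop.~2.3]{Khan} with coefficients in $R$. If $\fg_N$ were
formal, there would be an $L_\infty$ quasi-isomorphism
$(F_i)_{i\ge1}$ from $\fX[1]$ to $\fg_N$. After composing with an automorphism
of $\fX[1]$, we may assume that $F_1(X)$ has symbol $X$. Extend the $F_i$ by
$R$-multilinearity. For any Poisson vertex bracket $\pi$ over $R$, the series
\[
m=\sum_{i\ge1}\frac{\hbar^i}{i!}\,F_i(\pi,\dots,\pi)
\]
solves the Maurer--Cartan equation. By (C1) it quantises $\pi$ through every
order, contrary to Theorem \ref{thmmain}.
\finproof

\section{Conclusion}

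The translation invariant chiral formality statement fails for every number
of fields. The order of the failure does not depend on that number: by
Theorems \ref{thmthird} and \ref{thmmain}, all brackets can be quantised
through third order, and for each $N\ge1$ some bracket over a finite
dimensional algebra is obstructed at fourth order.

Two questions are not settled here. Our bracket is the universal one of
bounded weight, and its coefficients are nilpotent. We do not know whether
some scalar Hamiltonian operator with complex coefficients is obstructed.
The proof also uses the weight grading, and hence translation invariance.
The rank one case on a general curve, in the setting of \cite{Tam}, would
require a version of the argument which allows counterterms depending on the
point of the curve.

\end{document}
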